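\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\rh}{r_{h}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\su}{\mathfrak{su}(2)}
\DeclareMathOperator{\curl}{curl}
\begin{document}

\begin{center}
{\LARGE The complete unstable spectrum of the five-dimensional
Einstein--Yang--Mills black hole, including the extremal solution\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
The five-dimensional Einstein--Yang--Mills black hole with a Wu--Yang gauge
field is known to be unstable in one spherical channel away from extremality.
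We find all of its exponentially growing modes, for every multipole, every
compact gauge group containing the background field, and all $\rh\ge|Q|>0$.
Each sector in which the metric mixes with the gauge field has a nonnegative
conserved energy density and no growing mode. The other sectors reduce to a
Casimir formula: a gauge-field component of isospin $I$ is unstable exactly in
the harmonics with $l=I-1$ and helicity $s$ obeying $\nu^{2}=I+1-s^{2}>0$.
This leaves one unstable channel for $SU(2)$ and two for $SO(4)$, all
spherical, while the fastest mode is nonspherical whenever an isospin
$I\ge3/2$ occurs. For $\rh>|Q|$ we prove that each channel carries a tower of
growth rates $\Gamma_{n}\sim Ce^{-n\pi/\nu}$. At extremality the throat changes
this law. In the spherical channel the ratio $e^{-\pi/\sqrt2}\simeq0.108$ gives
way to the mean ratio $e^{-\pi/(\sqrt2+\sqrt3/2)}\simeq0.252$, and the
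fundamental rate obeys $0.28<\Gamma_{0}\rh\le0.4$. A counting formula that is
uniform in the temperature connects the two regimes.
\end{abstract}

\noindent\textbf{Keywords:} five-dimensional black holes; Einstein--Yang--Mills
theory; coupled perturbations; non-Abelian instability; extremal horizons

\section{Introduction}\label{sec1}

Magnetic solutions of Einstein--Yang--Mills (EYM) theory tend to decay.
Brandt and Neri traced the instability of non-Abelian monopoles in flat space
to their lowest angular harmonics \cite{BN}, and related modes appear around
four-dimensional magnetic black holes \cite{RW}. The magnetic
Reissner--Nordstr\"om solution of the $SU(2)$ theory has infinitely many
unstable spherical modes \cite{BW,Hod}. Nonspherical perturbations are harder
when the background is non-Abelian, although gauge-invariant methods exist in
four dimensions \cite{SHB}.

Five dimensions offer a non-Abelian black hole in closed form. Okuyama and Maeda
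found it for $SU(2)$ \cite{OM}, Mazharimousavi and Halilsoy obtained it for
$SO(4)$ from the Wu--Yang ansatz \cite{MH}, and Canfora et al.\ described it as
a gravitating meron \cite{Canfora}. Test scalars have been studied on this
geometry \cite{GM}, as have tensor metric perturbations of Yang-type monopoles
with the gauge field held fixed \cite{Yang5}.

The closest earlier work is that of Brzo, Abdoul, Pourhassan and Sakall{\i}
\cite{BAPS}. They solved the spherical magnetic equation of Ref.~\cite{OM}
numerically and found growing modes across the nonextremal branch. From the
inverse-square tail of the potential they inferred an infinite tower with
$\Gamma_{n+1}/\Gamma_{n}\to e^{-\pi/\sqrt2}$, and they confirmed the ratio
numerically. They left open both the full perturbation problem of the $SO(4)$
configuration and the behavior at exact extremality.

Our tools come from several sources. On a symmetric space the Yang--Mills
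fluctuation operator reduces to Casimir invariants, a fact familiar from
Kaluza--Klein theory and from geometry \cite{SS,Schellekens,Laquer}. For $SU(2)$
on a rigid three-sphere it has a single negative mode \cite{vBHD}. For the
metric we use the decomposition of Kodama and Ishibashi and their strategy of
completing squares \cite{IK,KI}, together with Moncrief's reduction of the
quadratic action \cite{Moncrief} in the gauge of Ref.~\cite{KMS}.

The radial mechanisms also have a history. Supercritical inverse-square
potentials give geometric spectra and logarithmic counting functions
\cite{Case,KS}. Violation of the Breitenlohner--Freedman bound in an extremal
throat signals an instability \cite{DR,HI}. It was recently shown to give
infinitely many growing modes of a test scalar \cite{SucuSakalli}, and a
logarithmically growing number of modes near extremal Kerr--AdS black holes
\cite{KerrAdS}.

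We settle both questions left open in Ref.~\cite{BAPS}, and we do so for an
arbitrary compact gauge group. The main result is a list of all growing modes
of the coupled linearized EYM equations. To our knowledge the coupled sectors
of this black hole have not been reduced before, and their positivity is the
central new step. We then prove the tower law and show how it changes at
extremality.

Section~\ref{sec2} fixes the background and the harmonics. Section~\ref{sec3}
gives the boundary conditions and an energy criterion. The decoupled and
coupled sectors are treated in Secs.~\ref{sec4} and \ref{sec5}, the unstable
spectrum is assembled in Sec.~\ref{sec6}, and Sec.~\ref{sec7} concludes. Dots
and primes denote $\partial_{t}$ and $\partial_{r}$, and $\doteq$ means equality
up to total derivatives.

\section{Geometry and harmonic decomposition}\label{sec2}

Let $\mathfrak g$ be the Lie algebra of a compact gauge group, and choose a
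subalgebra $\su$ with generators $[T_{i},T_{j}]=\epsilon_{ijk}T_{k}$. The action
is
\begin{equation}
S=\frac{1}{16\pi G_{5}}\int d^{5}x\sqrt{-g}\,
\bigl(R-Q^{2}\langle F_{\mu\nu},F^{\mu\nu}\rangle\bigr),
\qquad
F_{\mu\nu}=\partial_{\mu}\cA_{\nu}-\partial_{\nu}\cA_{\mu}+[\cA_{\mu},\cA_{\nu}],
\label{action}
\end{equation}
with a positive invariant inner product normalized by
$\langle T_{i},T_{j}\rangle=\delta_{ij}$. The gauge coupling and the embedding
index are absorbed into $Q$. The black hole has the metric \cite{OM,MH}
\begin{equation}
ds^{2}=-f\,dt^{2}+\frac{dr^{2}}{f}+r^{2}\gamma_{ij}dy^{i}dy^{j},
\qquad
f=1-\frac{\rh^{2}+2Q^{2}\ln(r/\rh)}{r^{2}},
\label{metric}
\end{equation}
where $\gamma$ is the unit metric on $S^{3}$. Its temperature is
$T=(1-q^{2})/(2\pi\rh)$ with $q=|Q|/\rh\in(0,1]$. We shall repeatedly use
\begin{equation}
z\equiv\frac{Q^{2}}{r^{2}},\qquad rf'=2(1-f-z),\qquad
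0<z\le1-f<1\quad(r>\rh).
\label{bg}
\end{equation}

The gauge field is the spin connection of the unit sphere. If $T_{i}$ is
identified with the $i$th vector of an orthonormal frame, the background
derivative $D_{i}$ acts on $\su$-valued fields as the Levi-Civita derivative
$\nabla_{i}$, and
\begin{equation}
F_{ij}=-\epsilon_{ijk}T_{k}.
\label{F}
\end{equation}
The $SO(4)$ Wu--Yang field is of this type. Its covariant derivative
$d+n\,dn^{\sf T}-dn\,n^{\sf T}$, with $n$ the unit radial vector of
$\mathbb R^{4}$, annihilates $n$ and equals $\nabla$ on tangent vectors. We write
$n_{I}$ for the multiplicity of isospin $I$ in the complexification of
$\mathfrak g$. Only $I=1$ occurs for $SU(2)$ and $SO(4)$, with $n_{1}=1$ and
$n_{1}=2$ respectively.

The background is invariant under $SU(2)\times SU(2)$. We label the
representation $(j_{L},j_{R})$ by $l=j_{L}+j_{R}$ and the helicity
$s=j_{L}-j_{R}$, so that its dimension is $(l+1)^{2}-s^{2}$. Tensor and isospin
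indices combine into a local spin $J$. We need two standard facts
\cite{SS,Camporesi}. A field of local spin $J$ contains $(l,s)$ once if
$J\in\{|s|,|s|+1,\dots,l\}$ and not otherwise, and on this component
\begin{equation}
-D_{i}D_{i}=\cC-J(J+1),\qquad \cC=l(l+2)+s^{2}.
\label{casimir}
\end{equation}
Basic harmonics are real and of unit $L^{2}$ norm, and we abbreviate
\begin{equation}
N=l+1,\qquad k^{2}=N^{2}-1,\qquad m=N^{2}-4 .
\end{equation}
By Eq.~\eqref{casimir}, transverse vectors $V$ and transverse traceless tensors
$\mathbb T$ obey $\curl^{2}V=(2-\nabla^{2})V=N^{2}V$ and
$\curl^{2}\mathbb T=(3-\nabla^{2})\mathbb T=N^{2}\mathbb T$. We choose both to be
eigenfields of the curl, with eigenvalue $\lambda=\pm N$.

Write $\delta\cA=a_{A}dx^{A}+b_{i}dy^{i}$ with $x^{A}=(t,r)$. Components
orthogonal to $\su$ drop out of the linearized stress tensor, so they do not
mix with the metric. For the rest we set $b_{i}=b_{ij}T_{j}$. These components
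and the metric split into tensor ($|s|=2$), vector ($|s|=1$) and scalar ($s=0$)
sectors. Reflections of $S^{3}$, under which the isospin index is axial, split
the scalar sector again. For a scalar harmonic $Y$, the metric amplitudes and
$b_{ij}\propto\epsilon_{ijk}\nabla_{k}Y$ are even. The amplitudes
$a_{A}\propto T_{j}\nabla_{j}Y$ and
$b_{ij}\propto\gamma_{ij}Y,\ \nabla_{i}\nabla_{j}Y$ are odd, and therefore also
decouple from the metric.

\section{Boundary conditions and the energy criterion}\label{sec3}

Let $x$ be the tortoise coordinate, $dx=dr/f$. By a \emph{growing mode} we mean
a smooth solution of the linearized equations on $r>\rh$ that is proportional to
$e^{-i\omega t}$ with $\Gamma=\operatorname{Im}\omega>0$, and whose components in
the coordinates $(t,x,y^{i})$ grow at most polynomially in $|x|$, as do their
derivatives. This includes every mode with $\Gamma>0$ that is regular on the
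future horizon and outgoing at infinity. We work one harmonic at a time. The
gauge conditions used below fix the gauge parameters algebraically and preserve
these bounds.

We integrate the quadratic action over the sphere and write it as
$(16\pi G_{5})^{-1}\int\cL\,dt\,dr$. Call $\cL$ \emph{positive} if it has the form
\begin{equation}
\cL=-\sum c\,p^{2}-\sum\tilde c\,(dC)^{2}-\mathcal U,
\qquad c(r),\ \tilde c(r),\ \mathcal U\ge0 .
\label{positive}
\end{equation}
Here $p^{2}=p_{A}p^{A}$ and $(dC)^{2}=-2(\dot C_{r}-C_{t}')^{2}$. Each $C$ is a
vector amplitude in the $(t,r)$ plane, and $\mathcal U$ is a quadratic form in the
scalar amplitudes. Each $p$ is a linear combination of vector amplitudes,
gradients of scalar amplitudes, and scalar amplitudes times $dr$. All
coefficients depend on $r$ alone.

Contracting the two-dimensional stress tensor of Eq.~\eqref{positive} with the
Killing vector $\partial_{t}$ gives the conservation law
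$\partial_{t}\cE=\partial_{x}\Pi$, where
\begin{equation}
\cE=\sum c\,\bigl(|p_{t}|^{2}+|p_{x}|^{2}\bigr)
+2f\sum\tilde c\,|\dot C_{r}-C_{t}'|^{2}+f\,\mathcal U,
\qquad
\Pi=2\operatorname{Re}\sum c\,\bar p_{t}\,p_{x}.
\end{equation}
Clearly $|\Pi|\le\cE$. For a growing mode $\cE\propto e^{2\Gamma t}$, so
\begin{equation}
\partial_{x}\Pi=2\Gamma\cE\ge2\Gamma|\Pi| .
\end{equation}
If $\Pi$ is positive at some point, it grows at least like $e^{2\Gamma x}$ as
$x\to+\infty$. If it is negative at some point, $|\Pi|$ grows at least like
$e^{2\Gamma|x|}$ as $x\to-\infty$. Both contradict the polynomial bound. Hence
\emph{a growing mode of a positive Lagrangian has $\cE\equiv0$}. The surface
gravity plays no role here, so the criterion applies at $q=1$.

We shall impose gauge conditions in the action. This is harmless when the aim
is to exclude modes, because a solution of the full equations in a given gauge
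always solves the equations of the gauge-fixed action.

\section{The decoupled Yang--Mills sector}\label{sec4}

At fixed metric the quadratic Lagrangian is
\begin{equation}
\cL_{\rm YM}=-Q^{2}\Bigl[r^{3}\|\partial_{A}a_{B}-\partial_{B}a_{A}\|^{2}
+2r\|\partial_{A}b-Da_{A}\|^{2}+\frac2r\,(b,\cJ b)\Bigr].
\label{LYM}
\end{equation}
Norms and inner products refer to $L^{2}(S^{3})$, and the indices $A,B$ are
contracted with $g^{AB}$. The operator $\cJ$ is the linearization of
$-D_{j}F_{ji}$. Commuting derivatives on the unit sphere gives
\begin{equation}
(\cJ b)_{i}=-D_{j}D_{j}b_{i}+2b_{i}-2[F_{ij},b_{j}]+D_{i}D_{j}b_{j}.
\end{equation}
By Eq.~\eqref{F}, the commutator term is twice the scalar product of the spin
and isospin operators. It therefore equals $J(J+1)-2-I(I+1)$ on local spin $J$.
The dependence on $J$ cancels against Eq.~\eqref{casimir}, leaving
\begin{equation}
(\cJ b)_{i}=\Lambda b_{i}+D_{i}D_{j}b_{j},
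\qquad
\Lambda=l(l+2)+s^{2}-I(I+1).
\label{Lambda}
\end{equation}

A gauge transformation makes $b$ transverse, after which $a_{A}$ and $b$
separate. Let $b=w\,\hat b$ with $\hat b$ a transverse harmonic, and let
$a_{A}=v_{A}\hat\theta$ with $\hat\theta$ a harmonic of local spin $I$.
Equation~\eqref{casimir} gives $\|D\hat\theta\|^{2}=\Lambda$, so
\begin{equation}
\cL_{w}=-2Q^{2}\Bigl[r(dw)^{2}+\frac{\Lambda}{r}w^{2}\Bigr],
\qquad
\cL_{v}=-Q^{2}\bigl[r^{3}(dv)^{2}+2\Lambda r\,v^{2}\bigr].
\label{Lw}
\end{equation}
In $\cL_{v}$ the coefficient $\Lambda$ is a squared norm, so $\cL_{v}$ is
positive. A growing mode then has $v=0$, or is pure gauge if $\Lambda=0$. In the
same way $w=0$ whenever $\Lambda\ge0$.

The field $b$ has local spins at least $|I-1|$, so either $l\ge I$, or $l=I-1$
with $I\ge1$. In the first case $\Lambda\ge I+s^{2}\ge0$. In the second,
\begin{equation}
\Lambda=-\nu^{2},\qquad \nu^{2}=I+1-s^{2},\qquad s=-(I-1),\dots,I-1 .
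\label{nu}
\end{equation}
Such a representation occurs once in $b$ for each isospin multiplet, through
$J=I-1$. It does not occur in fields of local spin $I$. It is thus automatically
transverse and is unaffected by Yang--Mills gauge transformations. These
harmonics, with $\nu^{2}>0$, are the only candidates for instability in the
decoupled sector.

\section{Coupled gravitational and Yang--Mills perturbations}\label{sec5}

For $\su$-valued perturbations it is convenient to use the magnetic field on
the sphere,
\begin{equation}
\cB_{ij}=\tfrac12\epsilon_{ikn}\langle F_{kn},T_{j}\rangle
=-\gamma_{ij}+(\curl b)_{ij}+O(b^{2}),
\qquad
(\curl b)_{ij}=\epsilon_{ikn}\nabla_{k}b_{nj}.
\label{B}
\end{equation}
The quadratic part of $\|\cB\|^{2}$ is $(b,\cJ b)$, and $\Lambda=\cC-2$
throughout this section.

\subsection{Tensor sector}

For $l\ge2$, replace $\gamma_{ij}$ by $(e^{H\mathbb T})_{ij}$ and set
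$b=\phi\,\mathbb T$. The volume element is unchanged and $\Lambda=N^{2}+1$. The
Einstein term gives its usual contribution
$-\frac14[r^{3}(dH)^{2}+r(N^{2}-1)H^{2}]$. The magnetic term is
$-(2Q^{2}/r)\int(e^{H\mathbb T})_{ij}\cB_{ik}\cB_{jk}$, and by Eq.~\eqref{B} the
quadratic part of this integral is $\frac12H^{2}-2\lambda H\phi+\Lambda\phi^{2}$.
Therefore
\begin{equation}
\cL_{T}=-\frac{r^{3}}{4}(dH)^{2}-2Q^{2}r(d\phi)^{2}
-\frac r4\Bigl[(N^{2}-1+4z)H^{2}-16z\lambda H\phi+8z(N^{2}+1)\phi^{2}\Bigr].
\label{LT}
\end{equation}
The form in brackets has positive diagonal entries and determinant
\begin{equation}
8z\,(N^{2}-1)(N^{2}+1-4z)>0,
\end{equation}
since $N\ge3$ and $z<1$. Thus $\cL_{T}$ is positive, and a growing mode has
$H=\phi=0$.

\subsection{Vector sector}

A diffeomorphism along $V$ removes $\delta g_{ij}$ for $l\ge2$, and this
amplitude is absent for $l=1$. The metric perturbation is then the substitution
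$dy^{i}\to dy^{i}+V^{i}C_{A}dx^{A}$. Up to a divergence, the Kaluza--Klein formula
gives the change in $R$ as
$-\frac14r^{2}(dC)^{2}V_{i}V_{i}-C^{2}\nabla_{(i}V_{j)}\nabla_{(i}V_{j)}$, and
$\|\nabla_{(i}V_{j)}\|^{2}=m/2$.

Here $\Lambda=N^{2}-2$. The field $b_{ij}$ lies in the span of $\nabla_{i}V_{j}$ and
$\epsilon_{ijk}V_{k}$, which have squared norms $\Lambda$ and $2$ and inner product
$\lambda$. The first is pure gauge. We may therefore take
\begin{equation}
a_{A}=v_{A}V_{j}T_{j},\qquad b=\phi\,b^{\perp},\qquad
b^{\perp}_{ij}=\epsilon_{ijk}V_{k}-\frac\lambda\Lambda\nabla_{i}V_{j},
\qquad \|b^{\perp}\|^{2}=\frac m\Lambda .
\end{equation}
The mixed field strength has to be evaluated on the vectors
$\partial_{A}-C_{A}V^{j}\partial_{j}$, which are orthogonal to the spheres. To first
order it is
\begin{equation}
\partial_{A}b_{i}-D_{i}a_{A}-C_{A}V_{j}F_{ji}
=\Bigl[(\partial_{A}\phi+C_{A})\,b^{\perp}_{ij}
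-\Bigl(v_{A}-\frac\lambda\Lambda C_{A}\Bigr)\nabla_{i}V_{j}\Bigr]T_{j}.
\end{equation}
The other two terms of Eq.~\eqref{LYM} are unchanged, so
\begin{align}
\cL_{V}={}&-\frac{r^{5}}{4}(dC)^{2}-Q^{2}r^{3}(dv)^{2}-\frac{mr^{3}}{2}C^{2}
-\frac{2mQ^{2}}{r}\phi^{2}\nonumber\\
&-2Q^{2}r\Bigl[\frac m\Lambda(d\phi+C)^{2}
+\Lambda\Bigl(v-\frac\lambda\Lambda C\Bigr)^{2}\Bigr].
\label{LV}
\end{align}
This is positive term by term. For $l\ge2$, the condition $\cE=0$ gives
$C=v=\phi=0$. For $l=1$ we have $m=0$, $b^{\perp}=0$ and $\lambda/\Lambda=\pm1$, and
$\cE=0$ gives $C=\pm v=d\xi$ for some $\xi(t,r)$. This is generated by the
diffeomorphism $\xi V^{i}\partial_{i}$ and a Yang--Mills gauge transformation.

\subsection{Even scalar sector: action and constraint}

The angular and radial parts of a diffeomorphism remove $\delta g_{ij}$, and its
time part removes $\delta g_{ti}$. We write what remains as
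\begin{gather}
ds^{2}=-\alpha^{2}dt^{2}+\frac{(dr+f\beta Ydt)^{2}}{\tilde f}
+r^{2}\gamma_{ij}(dy^{i}+\sigma\nabla^{i}Ydr)(dy^{j}+\sigma\nabla^{j}Ydr),\nonumber\\
\tilde f=f-\frac{\mu Y}{r^{2}},\qquad \alpha=e^{\eta Y}\tilde f^{1/2},\qquad
b_{ij}=\phi\,\epsilon_{ijk}\nabla_{k}Y,
\label{scalaransatz}
\end{gather}
with amplitudes $\mu,\eta,\beta,\sigma,\phi$, and expand the action in ADM form.

The extrinsic curvature of the time slices is of first order, with orthonormal
components
\begin{equation}
K_{rr}=\Bigl[\frac{\dot\mu}{2r^{2}f^{3/2}}-(\sqrt f\beta)'\Bigr]Y,\qquad
K_{ri}=\frac{r^{2}\dot\sigma-\beta}{2r}\nabla_{i}Y,\qquad
K_{ij}=-\frac{\sqrt f\beta}{r}Y\gamma_{ij}.
\end{equation}
In $r^{3}[\operatorname{tr}K^{2}-(\operatorname{tr}K)^{2}]$, the diagonal
components contribute the total derivative $-3(r^{2}f\beta^{2})'$ and one cross
term. The result is
\begin{equation}
\cL_{K}\doteq\frac{k^{2}r}{2}(r^{2}\dot\sigma-\beta)^{2}+\frac{3\beta\dot\mu}{f}.
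\label{LK}
\end{equation}

Inside a time slice the spheres have unit normal $\tilde f^{1/2}\mathcal D$, with
$\mathcal D=\partial_{r}-\sigma\nabla^{i}Y\partial_{i}$. Their second fundamental form is
$\kappa_{ij}=\tilde f^{1/2}(\gamma_{ij}/r-\sigma\nabla_{i}\nabla_{j}Y)$, with trace
$\kappa$. The Gauss formula and one integration by parts turn the spatial
curvature term into
\begin{equation}
\int_{S^{3}}\Bigl[e^{\eta Y}r^{3}\Bigl(\frac{6}{r^{2}}+\kappa^{2}
-\kappa_{ij}\kappa_{ij}\Bigr)+2r^{3}\kappa\,\mathcal D\alpha
+2r\,\nabla_{i}\alpha\,\nabla_{i}\tilde f^{-1/2}\Bigr].
\end{equation}
This contains $\int6Q^{2}e^{\eta Y}/r$, which cancels the background magnetic
term. Using $\|\nabla\nabla Y\|^{2}=k^{2}(k^{2}-2)$, we find that the remaining
quadratic part is
\begin{gather}
3\eta\mu'+k^{2}r^{2}\sigma\bigl[2rf\eta'+(rf'-2f)\eta\bigr]
+\frac{k^{2}\eta\mu}{rf}-k^{2}U_{g},
\label{LR}\\
U_{g}=r^{2}\sigma\Bigl(\frac\mu r\Bigr)'-2r^{3}f\sigma^{2}+\frac{\mu^{2}}{2r^{3}f^{2}}.
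\label{Ug}
\end{gather}

The field $b$ is transverse, with $\|b\|^{2}=2k^{2}\phi^{2}$, $\Lambda=k^{2}-2$ and
$\operatorname{tr}\curl b=-2k^{2}\phi Y$. The field strength along $\mathcal D$ is
$(\phi'+\sigma)\epsilon_{ijk}\nabla_{k}Y\,T_{j}$. The gauge field thus contributes
\begin{equation}
4k^{2}Q^{2}\Bigl[\frac{r\dot\phi^{2}}{f}-rf(\phi'+\sigma)^{2}
-\frac{(k^{2}-2)\phi^{2}+2\eta\phi}{r}\Bigr].
\label{Lphi}
\end{equation}
The Lagrangian $\cL_{S}$ is the sum of Eqs.~\eqref{LK}, \eqref{LR} and
\eqref{Lphi}.

For $l=0$ only $3\beta\dot\mu/f+3\eta\mu'$ survives. A growing mode then has
$\mu=0$, and the one-form $\eta\,dt-\beta\,dr/f$ is closed, so the perturbation is a
redefinition of $t$. From now on $l\ge1$.

The amplitude $\eta$ is a Lagrange multiplier. In terms of
\begin{equation}
\Sigma=r^{3}f\sigma,\qquad \Psi=\frac{3\mu}{k^{2}}-2\Sigma,
\end{equation}
its constraint reads $rf\Psi'+\mu+(rf'-2f)\Sigma=8Q^{2}f\phi$, or
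\begin{equation}
\cH\Sigma=-3rf\Psi'-k^{2}\Psi+24Q^{2}f\phi,\qquad \cH=2k^{2}+3rf'-6f .
\label{constraint}
\end{equation}
Equation~\eqref{bg} gives
\begin{equation}
\cH=2m+12(1-f)-6z\ge6z>0,\qquad (r^{2}\cH)'=4r(m+6z),
\label{H}
\end{equation}
so the constraint determines $\Sigma$ everywhere.

\subsection{Even scalar sector: master variables and positivity}

We introduce the master variables
\begin{equation}
X=\frac{\Psi}{r^{2}\cH},\qquad Z=\phi-3X,
\end{equation}
and the abbreviations
\begin{equation}
W=\frac{4(mX-2zZ)}{\cH},\qquad P_{X}=rX'+W,\qquad P_{Z}=rZ'-3W .
\end{equation}
Both $X$ and $Z$ inherit the polynomial bounds of Sec.~\ref{sec3}, because
$\mu Y=r^{2}\delta g_{xx}$, $\Sigma\nabla_{i}Y=r\,\delta g_{xi}$ and
$r^{2}\cH\ge6Q^{2}$. The constraint becomes
\begin{equation}
\Sigma=-r^{2}(3fP_{X}+k^{2}X),\qquad rf(\phi'+\sigma)=fP_{Z}-k^{2}X .
\label{solved}
\end{equation}
Equations~\eqref{constraint} and \eqref{H} also imply
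\begin{equation}
-\frac{\Psi(\Psi+2\Sigma)}{2rf^{2}}
=\frac{r^{3}}{f}\bigl[6mX^{2}+4z(Z^{2}-\phi^{2})\bigr]
+\Bigl(\frac{3r^{4}\cH X^{2}}{2f}\Bigr)' .
\label{identity}
\end{equation}

The kinetic terms are now immediate. Eliminating the auxiliary field $\beta$
from Eq.~\eqref{LK} leaves $-k^{2}\dot\Psi(\dot\Psi+2\dot\Sigma)/(2rf^{2})$.
Identity \eqref{identity} also holds for the time derivatives of the
amplitudes. With the first term of Eq.~\eqref{Lphi}, the kinetic part of
$\cL_{S}$ is therefore $k^{2}r^{3}(6m\dot X^{2}+4z\dot Z^{2})/f$.

For the potential terms we insert $\mu=k^{2}(\Psi+2\Sigma)/3$ in Eq.~\eqref{Ug},
integrate $\Sigma\Sigma'$ by parts, and remove $\Psi'$ with the constraint. This
gives the first line below, and Eqs.~\eqref{solved} and \eqref{identity} give the
rest:
\begin{align}
U_{g}&\doteq\frac{k^{4}\Psi(\Psi+2\Sigma)}{18r^{3}f^{2}}
+\frac{2m\Sigma^{2}+k^{2}\Sigma(8Q^{2}\phi-\Psi)}{3r^{3}f}\nonumber\\
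&\doteq\frac{r}{3f}\Bigl\{-k^{4}X\bigl[(2m+\cH-12z)X-8zZ\bigr]
+2m(3fP_{X}+k^{2}X)^{2}\nonumber\\
&\hspace{18mm}+k^{2}(3fP_{X}+k^{2}X)\bigl[(\cH-24z)X-8zZ\bigr]\Bigr\}.
\end{align}
The full potential is $k^{2}U$, where
$U=U_{g}+4rz[(fP_{Z}-k^{2}X)^{2}/f+(k^{2}-2)\phi^{2}]$. The terms with an explicit
factor $1/f$ cancel in this sum, and
\begin{align}
U\doteq r\Bigl\{&f(6mP_{X}^{2}+4zP_{Z}^{2})+4z(k^{2}-2)(Z+3X)^{2}\nonumber\\
&+k^{2}P_{X}\bigl[(4m+\cH-24z)X-8zZ\bigr]-8k^{2}zXP_{Z}\Bigr\}.
\end{align}
In the second line the terms containing $W$ add up to $k^{2}r\cH W(W+X)$. Those
containing derivatives are, by Eq.~\eqref{H},
\begin{equation}
k^{2}r^{2}\bigl[(4m+\cH-24z)XX'-8z(XZ)'\bigr]\doteq-k^{2}r(6m+12z)X^{2}.
\end{equation}
Collecting everything, we obtain the master Lagrangian
\begin{gather}
\frac{\cL_{S}}{k^{2}}\doteq-6mr^{3}\Bigl(dX+W\frac{dr}{r}\Bigr)^{2}
-4Q^{2}r\Bigl(dZ-3W\frac{dr}{r}\Bigr)^{2}-r\cM,
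\label{LS}\\
\cM=k^{2}\cH W^{2}-2mk^{2}X^{2}+4z\bigl[6mX^{2}+4mXZ+(m+1)Z^{2}\bigr].
\end{gather}

It remains to find the sign of $\cM$. We split
$\frac14\cH^{2}W^{2}=4(mX-2zZ)^{2}$ off its first term. The mixed terms $XZ$ then
cancel, and
\begin{equation}
\cM=\tfrac12\cH\,(m+6f+3z)\,W^{2}+2m\,(m-3+12z)\,X^{2}+4z\,(m+1+4z)\,Z^{2}.
\label{squares}
\end{equation}
Since $m=0$ for $l=1$ and $m\ge5$ for $l\ge2$, every term is nonnegative. The
Lagrangian \eqref{LS} is positive.

A growing mode therefore has $Z=0$, and also $X=0$ if $l\ge2$. For $l=1$ the
ansatz \eqref{scalaransatz} is preserved by the vector field
$\xi(t,r)(\nabla^{i}Y\partial_{i}+rY\partial_{r})$ with a compensating shift of $t$.
This changes $\phi$ by $-\xi$ and $\Psi$ by $-r^{2}\cH\xi/3$. It leaves $Z$ fixed
and can be used to set $X=0$.

Once $X=Z=0$, the constraint gives $\phi=\mu=\sigma=0$, and the equation for
$\beta$ gives $\beta=0$. The equations obtained by varying $\mu$ and $\sigma$ reduce
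to $3rf\eta'=k^{2}\eta$ and $2rf\eta'=(2f-rf')\eta$. Together they imply
$\cH\eta=0$, so the whole perturbation vanishes.

Two checks support the algebra. The gauge-dependent variable $X$ drops out of
Eq.~\eqref{LS} at $l=1$, as it must. At $Q=0$, the function $r^{3/2}X$ obeys a
Schr\"odinger equation with potential
\begin{equation}
\frac{f\,\bigl[16m^{3}+60m^{2}+36m(m-12)\zeta+48(13m-3)\zeta^{2}
+1296\zeta^{3}\bigr]}{16r^{2}(m+6\zeta)^{2}},\qquad \zeta=\frac{\rh^{2}}{r^{2}},
\end{equation}
which is the five-dimensional case of Eqs.~(2.31) and (2.32) of Ref.~\cite{IK}.

\section{The unstable spectrum}\label{sec6}

\subsection{Classification of the growing modes}\label{sec6a}

Only the harmonics \eqref{nu} remain. With $w=e^{-i\omega t}r^{-1/2}\chi$,
Eq.~\eqref{Lw} gives
\begin{equation}
-\frac{d^{2}\chi}{dx^{2}}+V_{\nu}\chi=\omega^{2}\chi,\qquad
V_{\nu}=\frac{f}{4r^{2}}\bigl(4-4z-5f-4\nu^{2}\bigr).
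\label{radial}
\end{equation}
For $\nu^{2}=2$ this is the equation of Refs.~\cite{OM,BAPS}. The potential is
bounded and integrable in $x$, so solutions behave like $e^{\pm i\omega x}$ at both
ends. A polynomially bounded solution with $\operatorname{Im}\omega>0$ must
decay, and self-adjointness then forces $\omega=i\Gamma$. We have established the
main result.

\begin{quote}\itshape
Let $0<|Q|\le\rh$. Up to gauge transformations in each harmonic, the growing
modes of the linearized EYM equations are spanned by
\begin{equation}
\delta g_{\mu\nu}=0,\qquad
\delta\cA=e^{\Gamma t}\,r^{-1/2}\chi(x)\,\hat b_{i}\,dy^{i}.
\label{modes}
\end{equation}
Here $\hat b$ has isospin $I\ge1$, $l=I-1$ and $\nu^{2}=I+1-s^{2}>0$, and $\chi$ is
a bound state of Eq.~\eqref{radial} with $\omega^{2}=-\Gamma^{2}$. Each such pair
$(I,s)$ supplies $n_{I}(I^{2}-s^{2})$ independent harmonics.
\end{quote}

All the fields \eqref{modes} solve the full linearized equations, because they
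lie in the decoupled sector. None is pure gauge. Yang--Mills transformations do
not reach these harmonics, and a diffeomorphism produces only an antisymmetric
$b_{ij}$ in $\su$, whereas the unstable harmonic in $\su$ is $\gamma_{ij}$.

We call each independent $\hat b$ a channel, and Table~\ref{tab} lists some
examples. For $SO(4)$ every growth rate found in Ref.~\cite{BAPS} occurs exactly
twice, and no other equation contributes. Since $V_{\nu}$ decreases strictly with
$\nu$, the largest $\nu$ gives the fastest growth. Any isospin $I\ge3/2$ has a
channel with $\nu^{2}\ge9/4$, so the dominant instability is then nonspherical.

\begin{table}[ht]
\centering
\caption{All unstable channels for four gauge groups and embeddings. The last
embedding has eleven, ten of which are dipoles.}
\label{tab}
\medskip
\begin{tabular}{lcccc}
\hline\hline
Group and embedding & Isospins & $(I,l,s)$ & $\nu^{2}$ & Channels\\
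\hline
$SU(2)$ & $1$ & $(1,0,0)$ & $2$ & $1$\\
$SO(4)$, Wu--Yang & $1,1$ & $(1,0,0)$ & $2$ & $2$\\
$SU(3)\supset SU(2)$ & $1,\frac12,\frac12,0$ & $(1,0,0)$ & $2$ & $1$\\
$SU(3)\supset SO(3)$ & $1,2$ & $(1,0,0)$ & $2$ & $1$\\
 & & $(2,1,\pm1)$ & $2$ & $6$\\
 & & $(2,1,0)$ & $3$ & $4$\\
\hline\hline
\end{tabular}
\end{table}

\subsection{The nonextremal tower}\label{sec6b}

In the derivations that follow we set $\rh=1$, place $x=0$ at $r=2$, and write
$\tau=-\ln\Gamma$. Let $\chi_{\pm}$ be the real solutions of Eq.~\eqref{radial} that
decay as $x\to\pm\infty$, and define the continuous phases
\begin{equation}
\vartheta_{\pm}(\tau)=\arg\bigl(\mp\partial_{x}\chi_{\pm}+i\chi_{\pm}\bigr)\big|_{x=0},
\qquad \vartheta_{\pm}(-\infty)=0 .
\end{equation}
By Sturm theory \cite{Teschl} both increase strictly with $\tau$, and the growth
rates $\Gamma_{0}>\Gamma_{1}>\cdots$ are the solutions of
\begin{equation}
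\vartheta_{+}(\tau_{n})+\vartheta_{-}(\tau_{n})=(n+1)\pi .
\label{quant}
\end{equation}

At large radius $r=x+O(1)$, so $V_{\nu}=-(\nu^{2}+\frac14)/x^{2}+\mathcal R(x)$ with
$\mathcal R=O(x^{-3})$. We use only $\int_{1}^{\infty}x|\mathcal R|\,dx<\infty$. For
$x\ge1$ the function $h=x^{-1/2}\chi_{+}$ solves the Volterra equation
\begin{gather}
h(x)=\mathrm K_{i\nu}(\Gamma x)+\int_{x}^{\infty}
G(\Gamma x,\Gamma\xi)\,\xi\,\mathcal R(\xi)\,h(\xi)\,d\xi,\nonumber\\
G(a,b)=\mathrm K_{i\nu}(a)\mathrm I_{i\nu}(b)-\mathrm I_{i\nu}(a)\mathrm K_{i\nu}(b).
\end{gather}
For modified Bessel functions of imaginary order, $e^{a}\mathrm K_{i\nu}(a)$ and
$e^{-a}\mathrm I_{i\nu}(a)$ are bounded on $a>0$. The iteration for $e^{\Gamma x}h$
therefore converges uniformly in $\Gamma$. As $\Gamma\to0$ at fixed $x$ and $\xi$,
\begin{equation}
\mathrm K_{i\nu}(\Gamma x)=\operatorname{Re}\bigl[c_{0}(\Gamma x)^{i\nu}\bigr]+o(1),
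\qquad
G(\Gamma x,\Gamma\xi)\to\frac{\sin[\nu\ln(\xi/x)]}{\nu},
\end{equation}
with a constant $c_{0}\ne0$. Dominated convergence in each term of the iteration
gives $\chi_{+}=\operatorname{Re}(c_{0}e^{-i\nu\tau}\psi)+o(1)$, where
$\psi\sim x^{1/2+i\nu}$ is a zero-energy solution. The differentiated equation
gives the same statement for $\partial_{x}\chi_{+}$, and continuous dependence
carries both from $x=1$ to $x=0$.

The real and imaginary parts of $\psi$ are independent. Hence, at $x=0$,
\begin{equation}
-\partial_{x}\chi_{+}+i\chi_{+}=c_{1}e^{i\nu\tau}+c_{2}e^{-i\nu\tau}+o(1),
\qquad |c_{1}|\ne|c_{2}| .
\end{equation}
Since $\vartheta_{+}$ increases, $|c_{1}|>|c_{2}|$. Taking the argument, we find
\begin{equation}
\vartheta_{+}=\Theta_{+}(\nu\tau)+o(1),\qquad
\Theta_{+}(\theta)=\theta+\theta_{+}+\arg\bigl(1+\rho_{+}e^{-2i\theta}\bigr),
\label{phase}
\end{equation}
with constants $\theta_{+}\in\mathbb R$ and $|\rho_{+}|<1$. The map $\Theta_{+}$ is
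an increasing diffeomorphism of the line that commutes with translation by
$\pi$. In particular $\vartheta_{+}$ is unbounded, so every channel has infinitely
many growing modes for every $q\le1$.

For $q<1$ the potential decays exponentially toward the horizon. Hardy's
inequality implies that a bounded potential with $V\ge-1/(4x^{2})$ at large
$|x|$ has finitely many negative Dirichlet eigenvalues on the half-line. Thus
$\vartheta_{-}$ crosses finitely many multiples of $\pi$ and has a finite limit.
Equations~\eqref{quant} and \eqref{phase} now show that $\nu\tau_{n}-n\pi$
converges:
\begin{equation}
\Gamma_{n}\rh=C(q,\nu)\,e^{-n\pi/\nu}\,[1+o(1)],\qquad C(q,\nu)>0,\quad q<1 .
\label{tower}
\end{equation}
At $\nu=\sqrt2$ this proves the ratio found in Ref.~\cite{BAPS}.

\subsection{The extremal tower}

At $q=1$ we have $f=2(r-1)^{2}+O((r-1)^{3})$ and
$|x|=1/[2(r-1)]+O(|\ln(r-1)|)$. The potential acquires a second inverse-square
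tail,
\begin{equation}
V_{\nu}=-\frac{\nu^{2}}{2x^{2}}+O\Bigl(\frac{\ln|x|}{|x|^{3}}\Bigr),
\qquad x\to-\infty .
\end{equation}
By Eq.~\eqref{nu}, either $\nu^{2}\ge1$ or $\nu^{2}=1/4$. In the second case this
tail is subcritical and Eq.~\eqref{tower} holds at $q=1$ as well. From now on
$\nu^{2}\ge1$, and we define
\begin{equation}
\nu_{h}=\sqrt{\frac{\nu^{2}}{2}-\frac14}.
\end{equation}
The derivation of Eq.~\eqref{phase} applies unchanged to $\chi_{-}$, with
$\nu_{h}$ in place of $\nu$. The quantization condition becomes
\begin{equation}
\Theta_{+}(\nu\tau_{n})+\Theta_{-}(\nu_{h}\tau_{n})=(n+1)\pi+o(1),
\label{twophase}
\end{equation}
where $\Theta_{-}$ has the same form as $\Theta_{+}$. Both differ from the identity
by bounded functions, so
\begin{equation}
\ln(\Gamma_{n}\rh)=-\frac{n\pi}{\nu+\nu_{h}}+O(1),\qquad q=1 .
\label{extremal}
\end{equation}
In the spherical channel $\nu_{h}=\sqrt3/2$, and the geometric mean of the
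successive ratios is
\begin{equation}
\lim_{n\to\infty}\Bigl(\frac{\Gamma_{n}}{\Gamma_{0}}\Bigr)^{1/n}
=\exp\Bigl(-\frac{\pi}{\sqrt2+\sqrt3/2}\Bigr)\simeq0.252 .
\end{equation}
The accumulation rate is thus constant for $q<1$ and jumps at $q=1$.

\subsection{Counting the modes near extremality}

To connect the two laws, let $\mathcal N(\Gamma)$ be the number of modes in one
channel that grow faster than $\Gamma$, where $0<\Gamma\le1$. By the oscillation
theorem it equals the number of zeros of $\chi_{+}$. With $u=\ln r$ and
$\varepsilon=1-q^{2}$, the radial equation is
\begin{equation}
(fw_{u})_{u}+\Bigl(\nu^{2}-\frac{\Gamma^{2}e^{2u}}{f}\Bigr)w=0,
\qquad e^{2u}f=e^{2u}-1-2u+2\varepsilon u .
\label{ueq}
\end{equation}
We use one elementary fact. In a constant real planar system with exponents
$a\pm ib$, a suitable polar angle advances at the rate $b$. A perturbation of the
coefficients changes the total advance by at most a constant times its $L^{1}$
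norm. In the systems below the line $w=0$ is crossed in one direction only, so
the angle counts zeros. All constants depend on $\nu$ alone.

Consider first $u\ge1$, where $f>1/2$. Beyond $u=\tau+\ln\nu$ the coefficient of
$w$ in Eq.~\eqref{ueq} is negative, and there is at most one zero. Up to that
point the system for $(w,fw_{u})$ differs from that of $w_{uu}+\nu^{2}w=0$ by
$O(ue^{-2u}+\Gamma^{2}e^{2u})$, whose integral is bounded. This region contributes
$\nu\tau/\pi+O(1)$ zeros.

For $u\le1$ we have $f=2u(u+\varepsilon)e^{O(u)}$. With $\varpi=fw_{u}/u$,
\begin{equation}
\frac{dw}{d\ln u}=\Bigl[\frac12+O\Bigl(u+\frac\varepsilon u\Bigr)\Bigr]\varpi,
\qquad
\frac{d\varpi}{d\ln u}=-\varpi-\Bigl[\nu^{2}
+O\Bigl(\frac{\Gamma^{2}}{u^{2}}\Bigr)\Bigr]w .
\end{equation}
The unperturbed exponents are $-\frac12\pm i\nu_{h}$. Put
$u_{0}=\max(\Gamma,\varepsilon)$ and fix a small $c>0$. On $cu_{0}\le u\le1$ the
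errors have bounded integrals with respect to $d\ln u$, so this interval
contributes $(\nu_{h}/\pi)\ln(1/u_{0})+O(1)$ zeros.

The interval $u<cu_{0}$ contributes a bounded number. If $\Gamma\ge\varepsilon$,
then $f=O(c\Gamma^{2})$ there, and the coefficient of $w$ in Eq.~\eqref{ueq} is
negative for small $c$. If $\Gamma<\varepsilon$, we use $f\ge c'\varepsilon u$. Sturm
comparison then places a zero of the Bessel function
$\mathrm J_{0}(2\nu\sqrt{u/(c'\varepsilon)})$ between any two zeros of $w$, and the
argument of this function is bounded.

Adding the three contributions and restoring units,
\begin{equation}
\mathcal N(\Gamma)=\frac{\nu}{\pi}\ln\frac{1}{\Gamma\rh}
+\frac{\nu_{h}}{\pi}\ln\frac{1}{\rh\max(\Gamma,2\pi T)}+O(1),
\label{count}
\end{equation}
uniformly for $0<q\le1$ and $0<\Gamma\rh\le1$. The modes have the extremal density
above the scale $2\pi T$ and the nonextremal density below it. Comparison with
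Eq.~\eqref{tower} shows that $C(q,\nu)$ lies between two positive multiples of
$(1-q^{2})^{-\nu_{h}/\nu}$. This agrees with the trend in Table~4 of
Ref.~\cite{BAPS}, where the overtones become faster as the charge grows.

\subsection{The fundamental spherical mode at extremality}

Each $\Gamma_{n}\rh$ is continuous at $q=1$. Indeed, $V_{\nu}$ is jointly
continuous in $(r,q)$ and vanishes uniformly in $q$ as $r\to1$ and $r\to\infty$.
The increasing functions $r(x)$ converge locally uniformly as $q\to1$. The
potentials therefore converge uniformly in $x$, and the min--max principle gives
convergence of the eigenvalues.

For $\nu^{2}=2$ we can bound the limit explicitly. The variational principle is
\begin{equation}
\Gamma_{0}^{2}=\sup_{w}\frac{\int_{0}^{\infty}(2w^{2}-fw_{u}^{2})\,du}
{\int_{0}^{\infty}e^{2u}f^{-1}w^{2}\,du}.
\end{equation}
For $w=\sqrt f\,e^{-2u}$ the denominator is $\frac12$. The two integrals in the
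numerator are $\frac16-\frac19q^{2}$ and
$\frac18-\frac{3}{16}q^{2}+\frac{5}{64}q^{4}$. Hence, for all $q\le1$,
\begin{equation}
(\Gamma_{0}\rh)^{2}\ge\frac1{12}+\frac{11}{72}q^{2}-\frac{5}{32}q^{4}\ge\frac{23}{288}.
\end{equation}

For an upper bound, take the positive function $w$ with
$w_{x}/w=\frac25(2/r-1)$. Then $\chi=r^{1/2}w$ satisfies
\begin{equation}
\Bigl(-\frac{d^{2}}{dx^{2}}+V_{\sqrt2}+\frac{4}{25}\Bigr)\chi
=\frac{2}{5r^{2}}\Bigl[\frac85(r-1)-(5-r)f\Bigr]\chi .
\end{equation}
At $q=1$ the bracket is nonnegative, because $r^{2}f\le2(r-1)^{2}$ and
$(r-1)(5-r)\le\frac45r^{2}$. A Schr\"odinger operator with a positive
supersolution is nonnegative, so
\begin{equation}
0.28<\sqrt{\frac{23}{288}}\le\Gamma_{0}\rh\le\frac25,\qquad q=1 .
\end{equation}
For comparison, Ref.~\cite{BAPS} reports $0.317520$ at $q=0.99$. The extremal
black hole is unstable on the time scale of its horizon radius.

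\subsection{Scope of the calculation}

The classification concerns exponentially growing modes of the classical theory
\eqref{action} with zero cosmological constant. It does not give the damped
quasinormal frequencies or decay estimates in the other sectors. Nor does it
exclude power-law growth of transverse derivatives on the extremal horizon. We
have not evaluated the constants $C(q,\nu)$, $\theta_{\pm}$ and $\rho_{\pm}$. In
particular, Eq.~\eqref{extremal} fixes the mean spacing of the extremal tower,
while Eq.~\eqref{twophase} allows the individual ratios to keep oscillating.

\section{Discussion and conclusions}\label{sec7}

We have found every growing mode of the five-dimensional EYM black hole. None
involves the metric at linear order, because the coupled Lagrangians
\eqref{LT}, \eqref{LV} and \eqref{LS} are positive on the whole branch
$\rh\ge|Q|$. The instability lies in the lowest harmonics of each isospin
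multiplet and is decided by the inequality $s^{2}<I+1$.

For $SU(2)$ and $SO(4)$ this shows that the equation solved numerically in
Ref.~\cite{BAPS} contains all the growth rates, with multiplicities one and two.
For other embeddings the same metric can decay faster through nonspherical
modes. The list of channels does not depend on $\rh/|Q|$, so no channel opens or
closes at the Davies point $\rh=\sqrt3|Q|$. The one qualitative change occurs at
zero temperature, where the throat adds its own logarithmic phase, as described
by Eq.~\eqref{count}.

Several questions remain. The reduced Lagrangians can be used directly to
compute the damped spectrum. With a negative cosmological constant the bounds
in Eq.~\eqref{bg} need not hold, and the coupled sectors must be examined again
for the spherically stable solutions of Ref.~\cite{OM}. Finally, the nonlinear
outcome of the dipole instability for $SU(3)\supset SO(3)$ cannot be found within
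spherical symmetry and calls for a separate study.

\section*{Data Availability Statement}
All results are analytic, and no data were generated.

\end{document}
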